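\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}
{\bf Asymptotically exact Gibbs-Pareto behavior in a two-channel model of wealth distribution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve asymptotically the nonlinear Boltzmann equation of Das and Yarlagadda, in which the poor trade in pairs and the rich trade with a reservoir. We prove that the closed society has no equilibrium of positive wealth. The Gibbs-Pareto shape nevertheless attracts its solutions: when the poor do not save, the temperature falls as $1/\ln t$ and the $1/y^2$ tail has amplitude proportional to $1/[t(\ln t)^2]$. An arbitrarily weak external income restores an equilibrium. In both situations we obtain the bulk and the tail with vanishing relative error, for all savings and any Pareto exponent, and show that the Gibbs factor at the cutoff fixes the Pareto amplitude. We also find the large-wealth decay of the constant-savings distribution, which involves the iterated logarithm.
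\end{abstract}

\noindent{\bf PACS classification codes:} 89.65.Gh, 05.20.Dd, 02.50.-r

\noindent{\bf Author Keywords:} Econophysics; Wealth distribution; Pareto law; Boltzmann-Gibbs distribution; Kinetic equation

\section{INTRODUCTION}

Wealth is shared in different ways at the two ends of a society. The many at the bottom follow a Boltzmann-Gibbs-like law, and the few at the top follow a power law whose density exponent is typically between $2$ and $3$ \cite{pareto,silva}. A theory should produce both from one dynamics and say how they are tied together. Random two-party trading gives the exponential law \cite{drag}. Constant savings give a peaked law \cite{cc} that is close to, but different from, a Gamma distribution \cite{patriarca,lall}. Power laws have been obtained from random savings \cite{ccm} and from multiplicative noise \cite{kesten,bm}. For scale-invariant trading rules there is a rigorous theory of equilibration and of the Pareto index \cite{mt}, which has been extended to taxation \cite{bst}. An exponential bulk joined to a power law follows from a linear Fokker-Planck equation with postulated coefficients \cite{by}. Recently, a $1/y^2$ tail accompanied by condensation was found in a biased exchange game \cite{igoshin}, and equilibration was proved for an exchange model with a wealth floor and ceiling \cite{cao}.

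Das and Yarlagadda \cite{dy} proposed that people below a cutoff $y_c$ trade in pairs (tiny-trading), while those above it trade with a reservoir (gross-trading). They observed that $1/y^2$ solves the equilibrium equation of the gross channel alone. They treated the coupled equation numerically, imposing this tail at large wealth. To our knowledge the coupled equation has not been solved.

In this paper we solve it asymptotically, allowing also for a general gross-trading rule and for an external income. We show that the equilibrium sought in Ref.~\cite{dy} does not exist, and that a slowly cooling Gibbs-Pareto state takes its place. We determine the bulk, the crossover, the Pareto amplitude and the temperature without any adjustable constant. The physical picture is that of evaporative cooling \cite{luiten}, where a thermal bulk is usually assumed up to the threshold. Here that property is proved, even though only an exponentially small fraction of the population is near the threshold.

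\section{GENERAL FRAMEWORK}

We measure wealth in units of $y_c$. Let $\mu$ be the probability distribution of wealth and write $\mu=(1-n)p+r$. Here $r$ is the part of $\mu$ on $(1,\infty)$, $n$ is its mass, and $p$ is the normalized distribution of the poor on $[0,1]$. The mean of $p$ is denoted by $T$. With everyone trading at unit rate, the transport equation is
\begin{equation}
\dot\mu=(1-n)[Q(p)-p]+[\mathcal{K}r-r]+\varepsilon(1-n)(\chi-p).
\label{boltz}
\end{equation}
The operators $Q$ and $\mathcal K$, defined below, give the outcome of a tiny and of a gross trade. The last term is an external source: at rate $\varepsilon$ a poor person is replaced by a newcomer, whose wealth has a fixed law $\chi$ on $[0,1]$ with mean $m>0$. For $\varepsilon=0$ and the uniform gross-trading rule, $\dot\mu=0$ is exactly the hybrid equation of Ref.~\cite{dy}. The right side of Eq.~(\ref{boltz}) is Lipschitz in total variation and has positive gain terms, so there is a unique global solution.

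We treat two regimes together.
\begin{itemize}
\item[(A)] {\it Closed society:} $\varepsilon=0$ and $t\to\infty$. The initial distribution $\mu_0\ne\delta_0$ is arbitrary, except that it has a finite moment of some positive order.
\item[(B)] {\it Open society:} $\mu$ is any time-independent solution and $\varepsilon\to0$.
\end{itemize}
Asymptotic statements about $\mu$ refer to these limits. Constants $C$ may change from line to line and may depend on the model and on $\mu_0$, but not on $t$ or $\varepsilon$. We write $\av{k}{\mu}=\int k\,d\mu$. The symbol $\sim$ means that a ratio tends to one, and $\asymp$ that it stays between positive constants.

\subsection{Model for tiny-trading}

Let $\lambda\in[0,1)$ be the savings fraction of the poor and put $c=1-\lambda$. A person with wealth $x$ who meets a partner with wealth $x'$ is left with $ax+bx'$, where $a=\lambda+cU$, $b=cU$, and $U$ is uniform on $[0,1]$. Thus $Q(p)$ is the law of $aX+bX'$ for independent $X,X'$ of law $p$. We have
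\[
\E(a+b)=1,\qquad \rho\equiv\E(a^2+b^2)=(2-\lambda+2\lambda^2)/3<1 .
\]
The outcome is uniform on $[\lambda x,x+cx']$, an interval of length $cS$ with $S=x+x'$. Hence, for a test function $k$,
\begin{equation}
\psi(x,x')\equiv\E\,k(ax+bx')\quad\text{obeys}\quad
S\psi=\frac1c\int_{\lambda x}^{x+cx'}k(\xi)\,d\xi .
\label{psi}
\end{equation}

Since $\rho<1$, the map $Q$ has a unique fixed point with unit mean and finite variance, and the iterates $X_j$ started from $X_0=1$ converge to it in law and in second moment \cite{rosler,mt}. Let $Z$ have this law; then $\E Z^2=(2+\lambda)/(1+2\lambda)\le2$ \cite{lall}. The probability $\Pb(Z=0)$ equals its own square and so vanishes, and therefore $Z$ has a density $\phi$. The essential supremum of $Z$ equals $1+c$ times itself, so $Z$ is unbounded. We put $\Phi(\zeta)=\Pb(Z>\zeta)$ and denote the law of $TZ$ by $\phi_T$.

For $\lambda=0$ we have the Gibbs law $\Phi(\zeta)=e^{-\zeta}$, and Eqs.~(\ref{decay}) and (\ref{hazard}) below are evident with $K=1$. In the rest of this subsection $\lambda>0$ and $K=1/\lambda$.

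\medskip\noindent{\it Exponential decay.}
Suppose that $X$ has unit mean and
\begin{equation}
\pi(\zeta)\equiv\E(X-\zeta)_+\le K\,\Pb(X>\zeta)\qquad(\zeta\ge0).
\label{mrl}
\end{equation}
Fix $U$ and condition on $X'$. When $bX'\le\zeta$, Eq.~(\ref{mrl}) bounds the conditional mean of $(aX+bX'-\zeta)_+$ by $K$ times the conditional probability of $aX+bX'>\zeta$. The event $bX'>\zeta$ contributes
\[
a\Pb(bX'>\zeta)+b\,\pi(\zeta/b)\le(1+cK)\Pb(bX'>\zeta)=K\,\Pb(bX'>\zeta).
\]
So $Q$ preserves Eq.~(\ref{mrl}), which then holds for every $X_j$ and for $Z$. It says that $\pi'\le-\pi/K$. Using also $\Phi(\zeta+1)\le\pi(\zeta)$, we get, for $\zeta,u\ge0$ and $0\le\vartheta<1/K$,
\begin{equation}
\Phi(\zeta+u)\le Ce^{-u/K}\Phi(\zeta),\qquad \E e^{\vartheta Z}\le(1-K\vartheta)^{-1}.
\label{decay}
\end{equation}
The second bound also holds for each $X_j$.

\medskip\noindent{\it Regularity.}
Let $Y=Z_1+cZ_2$, with independent copies of $Z$. Given $Z_1$ and $Z_2$, the outcome of a trade is uniform on an interval that ends at $Y$ and has length between $cY$ and $Y$. Hence
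\begin{equation}
\phi(\zeta)\le\frac{\Pb(Y>\zeta)}{c\zeta},\qquad
\Phi(\zeta)\ge\frac{\Pb(Y>\zeta+1)}{\zeta+1}\ge\frac{\Phi(\zeta-u)\,\Phi((u+1)/c)}{\zeta+1}.
\label{step}
\end{equation}
Taking $u=1$ gives $\Phi(\zeta-1)\le C(1+\zeta)\Phi(\zeta)$. Averaging this over shifts by $cZ_2$ gives $\Pb(Y>\zeta)\le C(2+\zeta)\Pb(Y>\zeta+1)$. Substitution in Eq.~(\ref{step}) then yields
\begin{equation}
\Phi(\zeta-1)+\phi(\zeta)\le C\zeta\,\Phi(\zeta)\qquad(\zeta\ge1).
\label{hazard}
\end{equation}

\medskip\noindent{\it Large-wealth behavior.}
Let $\log^*\zeta$ be the number of times the natural logarithm must be applied to bring $\zeta$ to $1$ or below. The functions $M_j(\vartheta)=\E e^{\vartheta X_j}$ are finite. They increase with $j$, because $M_0\le M_1$ by Jensen's inequality and their recursion is monotone. Therefore
\[
M_j(\vartheta)\le\E[M_j(a\vartheta)M_j(b\vartheta)]\le\frac{M_j(c\vartheta)}{c\vartheta}\int_0^\vartheta M_j(u)\,du .
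\]
Put $\vartheta_0=1/(2K)$, so that $M_j(\vartheta_0)\le2$. Gronwall's inequality and $c\vartheta\le M_j(c\vartheta)$ give $\ln M_j(\vartheta)\le CM_j(c\vartheta)^2$ for $\vartheta\ge\vartheta_0$, uniformly in $j$. For $B\ge2C+\ln B$ and $B\ge1$ this implies
\[
BM_j(\vartheta)^2\le\exp[BM_j(c\vartheta)^2].
\]
Thus $\E\exp(\vartheta_0c^{-k}Z)$ is at most the $k$-fold exponential of $4B$, which is below $\zeta$ for a suitable $k=\log^*\zeta-O(1)$. Markov's inequality then gives $\Phi(\zeta)\le\zeta\exp(-\vartheta_0c^{-k}\zeta)$.

For the opposite bound, apply the last inequality of Eq.~(\ref{step}) $\lceil\zeta/u\rceil$ times with $u=(\ln\zeta)^2$. In terms of $\iota(\zeta)=1-\zeta^{-1}\ln\Phi(\zeta)$ the result is
\[
\iota(\zeta)\le c^{-1}(1+C/\ln\zeta)\,\iota(\zeta'),\qquad\zeta'=[1+(\ln\zeta)^2]/c .
\]
For large $\zeta$ we have $\zeta'\le\sqrt\zeta$ and $\sqrt{c\zeta'}/4\le\ln(\sqrt{c\zeta}/4)$. By the second relation, iterating $\zeta\mapsto\zeta'$ reaches a fixed bounded interval within $\log^*\zeta$ steps. By the first, the factors $1+C/\ln\zeta$ have a bounded product. Combining the two bounds,
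\begin{equation}
-\ln\Phi(\zeta)\asymp\zeta\,(1-\lambda)^{-\log^*\zeta}\qquad(\zeta\to\infty).
\label{logstar}
\end{equation}

\subsection{Model for gross-trading}

A gross trade multiplies wealth by an independent factor $A>0$, and $\mathcal Kr$ is the resulting measure. We assume that $A$ is bounded, has a density, and satisfies $\E A^\alpha=1$ for some $\alpha>0$. In Ref.~\cite{dy}, $A$ is uniform on $[\lambda_g,2-\lambda_g]$ and $\alpha=1$. By convexity,
\[
v\equiv\E[A^\alpha\ln A]>0,\qquad \E A^\theta<1\quad(0<\theta<\alpha).
\]
We fix $\theta<\min(\alpha,1)$, small enough in regime (A) that $\mu_0$ has a finite $\theta$-th moment. We put $\gamma=\min(1-\rho,\,1-\E A^\theta)$.

Let $\Pi_k$ be a product of $k$ independent factors. For $x\ge1$, the time $\tau_x=\min\{k\ge1:x\Pi_k\le1\}$ of return to the poor is almost surely finite. Since the $\Pi_k$ have densities, $\tau_x$ is almost surely locally constant in $x$. Define $\kappa=\E\Pi_{\tau_1}<1$, $\kappa_\alpha=\E\Pi_{\tau_1}^\alpha<1$, and
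\[
H(x)=x\quad(x\le1),\qquad H(x)=\E[x\Pi_{\tau_x}]\quad(x>1).
\]
Thus $H\le1$ is the wealth that a person expects to bring back to the tiny channel. For $x>1$ we have $\E H(Ax)=H(x)$. Also $H(1+)=\kappa$, so $x-H(x)$ is bounded below by a positive constant on $(1,2]$.

For $y\ge1$, let $q_x(u,y)$ be the probability that a person starting from $x$ has not returned by time $u$ and then owns more than $y$. It increases with $x$, and Markov's inequality gives $q_x(u,y)\le x^\theta e^{-\gamma u}$. Its time integral is
\[
\G_x(y)=\sum_{k\ge0}\Pb(x\Pi_k>y,\ k<\tau_x)
=\Gamma\Big(\frac yx\Big)-\E\,\Gamma\Big(\frac{y}{x\Pi_{\tau_x}}\Big),
\]
where $\Gamma(y)=\sum_{k\ge0}\Pb(\Pi_k>y)$.

We use the key renewal theorem \cite{feller}: for a non-lattice random walk $S_k$ of mean step $v>0$ and a directly Riemann integrable $h$, the sum $\sum_k\E h(S_k-\ell)$ tends to $v^{-1}\int h$ as $\ell\to\infty$. As usual \cite{kesten}, we weight the law of $A$ by $A^\alpha$ and take $S_k=\ln\Pi_k$ and $h(u)=e^{-\alpha u}1_{u>0}$. This gives $y^\alpha\Gamma(y)\to1/(\alpha v)$. Hence $y^\alpha\G_x(y)\to x^\alpha(1-\E\Pi_{\tau_x}^\alpha)/(\alpha v)$ uniformly for $x\in[1,2]$. In particular,
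\begin{equation}
\G(y)\equiv\G_1(y)\sim\frac{1-\kappa_\alpha}{\alpha v}\,y^{-\alpha}\qquad(y\to\infty).
\label{green}
\end{equation}
As $x\downarrow1$, the part of $\G_x$ with $k\ge1$ converges to the continuous positive function $\G$ by dominated convergence. Being monotone in $y$, it converges uniformly on bounded intervals. Together with the uniform limit at large $y$, this gives
\begin{equation}
\lim_{x\downarrow1}\ \sup_{y\ge x}\Big|\frac{\G_x(y)}{\G(y)}-1\Big|=0,\qquad
\sup_{y\ge1}\frac{\G_2(y)}{\G(y)}<\infty .
\label{unif}
\end{equation}

\subsection{Hybrid model}

The two channels are coupled by the upward flux $\sigma$, which is the part of $(1-n)Q(p)$ on $(1,2]$, and by the downward flux $\varrho$, which is the part of $\mathcal Kr$ on $[0,1]$. The mass of $\sigma$ is called $J$, and the mass $|\varrho|$ of $\varrho$ is at most $n$. Solving the linear equation for $r$ gives, for $y\ge1$,
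\begin{equation}
\mu_t(y,\infty)=\int q_x(t,y)\,r_0(dx)+\int_0^tdu\int q_x(u,y)\,\sigma_{t-u}(dx).
\label{duhamel}
\end{equation}
For a time-independent solution this becomes $\int\G_x(y)\sigma(dx)$. The moment $R=\av{x^\theta}{r}\ge n$ is finite in both regimes and obeys
\begin{equation}
\dot R\le-\gamma R+2J .
\label{R}
\end{equation}
Two poor people send the first of them above the cutoff with probability $(x+cx'-1)_+/(cS)$. This is at most $xx'$, because $(1-x)(1-cx')\ge0$, and it is also at most $(S-1)_+/c$. So, for every $\beta>0$,
\begin{equation}
J\le(1-n)T^2,\qquad J\le\frac{e^{-\beta}}{c\beta}\av{e^{\beta x}}{p}^2 .
\label{Jcrude}
\end{equation}

A time-independent solution exists for every $\varepsilon>0$. To see this, let $\hat Q(p)$ be obtained from $Q(p)$ by replacing each $x>1$ with $x\Pi_{\tau_x}$. Since $Q(p)$ has no atom at $1$, the map $p\mapsto[\hat Q(p)+\varepsilon\chi]/(1+\varepsilon)$ is weakly continuous on the compact convex set of probability measures on $[0,1]$. By Schauder's theorem it has a fixed point. We then define $r$ by the time-independent form of Eq.~(\ref{duhamel}) and fix $n$ by normalization.

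\medskip\noindent{\it The temperature.}
We take as the temperature $W=\av{H}{\mu}$, and put $z=1/W$. Note that $(1-n)T\le W$ and $|T-W|\le n$. Gross trades conserve $H$ on average, and tiny trades conserve wealth. Hence we have the exact balance
\begin{equation}
\dot W=\varepsilon(1-n)(m-T)-\av{x-H}{\sigma}.
\label{balance}
\end{equation}
In regime (A), $W$ is non-increasing, and it stays positive because $\dot W\ge-2J\ge-2W$. Moreover $\int_0^\infty J\,dt<\infty$, so Eq.~(\ref{duhamel}) gives $n\to0$ by dominated convergence. In regime (B), Eqs.~(\ref{balance}) and (\ref{R}) give $J=O(\varepsilon)$ and $n=O(\varepsilon)$.

Now let $\eta'=(1+c/2)\eta$. If both partners own more than $\eta$ and $U>3/4$, the outcome exceeds $\eta'$. Thus
\[
\frac{d}{dt}\mu(\eta',\infty)\ge-(1+\varepsilon)\mu(\eta',\infty)+\tfrac14[\mu(\eta,\infty)-n]_+^2 .
\]
Suppose that $W$ stays above some $2\eta>0$, for all times in (A) or along a sequence of $\varepsilon$ in (B). Then $\mu(\eta,\infty)\ge\eta$, since $W\le\eta+\mu(\eta,\infty)$. Finitely many uses of the above inequality bound $\mu(1,\infty)=n$ away from zero, which is a contradiction. Hence
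\begin{equation}
W\to0 .
\label{Wzero}
\end{equation}
No moment of $\mu_0$ was needed for this. From now on we may assume $n\le1/2$. Equations (\ref{Jcrude}) and (\ref{balance}) then give $0\le\dot z\le4$ in (A), and $\varepsilon=O(J)$ in (B).

\medskip\noindent{\it An exponential moment.}
For small $s>0$ put $\beta=sz$, $e_\beta(x)=e^{\beta x}-1-\beta x$, and
\[
V(x)=\min\{e_\beta(x),\,e_\beta(1)x^\theta\},\qquad\cE=\av{V}{\mu}.
\]
Since $e_\beta(x)/x$ increases, the first entry applies to the poor and the second to the rich. For the rich, $\E V(Ax)\le(1-\gamma)V(x)$. For the poor, put $\Psi=\av{e_\beta}{p}$. Using $e_{a\beta}\le a^2e_\beta$ and $\E(a+b)=1$, we find
\[
\av{V}{Q(p)}\le\av{e_\beta}{Q(p)}\le\rho\Psi+(\beta T+\Psi)^2 .
\]
Further, $\Psi\le2\cE$, $\beta T\le2s$ and $\partial_\beta V\le(1+2/\beta)V$. Therefore
\begin{equation}
\dot\cE\le-\gamma\cE+4(s+\cE)^2+\varepsilon e^\beta+(1+2/\beta)\dot\beta\,\cE .
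\label{Edot}
\end{equation}

In (A) we have $(1+2/\beta)\dot\beta\le4s+8W$. Choose $t_0$ after which $n\le1/2$ and $8W\le\gamma/4$, and put $C_1=\max\{33/\gamma,\,[1+R(t_0)]/W(t_0)^2\}$. For $s\le\min\{\gamma/16,W(t_0),1/C_1\}$ we have $\cE(t_0)\le C_1s^2$, and Eq.~(\ref{Edot}) gives $\dot\cE<0$ whenever $\cE=C_1s^2$.

In (B) put $C_1=33/\gamma$, take $s\le1/C_1$, and raise $\beta$ continuously from $0$ to $sz$. If $\cE$ reached $C_1s^2$, we would have $\av{e^{\beta x}}{p}\le5$ there. Equation (\ref{Jcrude}) and $\varepsilon=O(J)$ would then give $\varepsilon e^\beta\le\min(\varepsilon e^\beta,C/\beta)$, which tends to zero uniformly in $\beta$. Equation (\ref{Edot}) would read $33s^2\le16s^2+o(1)$, which is false.

So in both regimes $\cE\le C_1s^2$ eventually, with $C_1$ independent of $s$. Taking also $s\le1/(4K)$, we obtain
\begin{equation}
M\equiv\max\{\av{e^{\beta x}}{p},\av{e^{\beta x}}{\phi_T}\}\le1+O(s),\qquad n+J=O(e^{-sz}).
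\label{apriori}
\end{equation}
In particular $T\sim W$, and Eq.~(\ref{hazard}) gives $\Phi(1/T)\sim\Phi(z)$. Also $\av{x^2}{p}\le4C_1W^2$. By the Paley-Zygmund inequality, both $p$ and $\phi_T$ eventually give mass at least $\delta=1/(20C_1)$ to $(T/2,\infty)$.

\medskip\noindent{\it Contraction.}
Equation (\ref{apriori}) is far too weak to determine $J$, so we now compare $p$ with $\phi_T$ all the way to the cutoff. With $w(x)=e^{\beta(x-1)}$, define for a signed measure $g$
\[
N_1(g)=z\int_0^\infty w(x)\,|g(x,\infty)|\,dx,\qquad
N_2(g)=z^2\int_0^\infty w(x)\Big|\int(y-x)_+g(dy)\Big|dx .
\]
These are weighted versions of the ideal metrics used in the contraction method \cite{rachev}. When $g$ has zero mass and mean, $N_j(g)$ is $z^j$ times the supremum of $\av{k}{g}$ over functions with $|k^{(j)}|\le w$. We apply this to $g=p-\phi_T$, for which
\begin{equation}
\av{k}{Q(p)-\phi_T}=\iint\psi\;g(dx)\,p(dx')+\iint\psi\;\phi_T(dx)\,g(dx').
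\label{split}
\end{equation}
In each term we call the variable that is not integrated against $g$ the partner. Note that $w(S)=w(x)e^{\beta x'}=w(x')e^{\beta x}$.

If $|k''|\le w$, the second derivatives of $\psi$ in $x$ and $x'$ are bounded by $\E[a^2]w(S)$ and $\E[b^2]w(S)$. Hence
\[
N_2(Q(p)-\phi_T)\le\rho M\,N_2(g).
\]
If $|k'|\le w$, the first derivatives are bounded by $\E[a]w(S)$ and $\E[b]w(S)$. Differentiating Eq.~(\ref{psi}) twice gives
\[
S\partial_x^2\psi+2\partial_x\psi=\frac{k'(x+cx')-\lambda^2k'(\lambda x)}{c},\qquad
S\partial_{x'}^2\psi+2\partial_{x'}\psi=c\,k'(x+cx'),
\]
so both second derivatives are bounded by $4w(S)/(cS)$. In Eq.~(\ref{split}) we use the first derivative when the partner is at most $T/2$, and the second derivative otherwise. This gives
\[
N_1(Q(p)-\phi_T)\le(M-\delta)N_1(g)+CN_2(g).
\]
Now fix $s$ so small that $\rho M$ and $M-\delta$ stay below a constant less than one. As in the two-norm argument of Ref.~\cite{ly}, put $\|\cdot\|=N_2+\nu N_1$ with $\nu>0$ small. Then, for some $\gamma'>0$,
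\begin{equation}
\|Q(p)-\phi_T\|\le(1-2\gamma')D,\qquad D\equiv\|g\| .
\label{contract}
\end{equation}

Finally, let $|k|\le w1_{x>1}$. Then $\psi$ vanishes for $S\le1$, and for $S>1$ Eq.~(\ref{psi}) bounds both of its first derivatives by $3w(S)/c$. Equation (\ref{split}) gives $|\av{k}{Q(p)-\phi_T}|\le CD/z$. Choosing $k=1_{x>1}$ and $k=w1_{x>1}$, and using Eq.~(\ref{decay}), we get
\begin{equation}
J=(1-n)\Phi(1/T)+O(D/z),\qquad J\le\av{w}{\sigma}\le C[\Phi(z)+D/z].
\label{flux}
\end{equation}
The factor $1/z$ here is what allows the estimates to close.

\medskip\noindent{\it The flux across the cutoff.}
From Eq.~(\ref{boltz}),
\[
\dot g=[Q(p)-\phi_T]-g+F-\dot T\,\partial_T\phi_T,\qquad
F=\frac{\varrho-\sigma+(J-|\varrho|)p}{1-n}+\varepsilon(\chi-p),
\]
and $\dot T=\av{x}{F}$. A unit mass at $x$ has $N_j\le w(x)/s^j$, and $w\le1$ on $[0,1]$. Hence $\|F\|+|\dot T|\le C(n+\av{w}{\sigma})$, where we used $\varepsilon=O(J)$. Differentiating the tails of $\phi_T$ gives
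\[
\|\partial_T\phi_T\|\le Cz\,\E[Zw(TZ)]\le Cze^{-sz}\le C .
\]

In (A) the norm itself depends on time. Its prefactors add at most $2(\dot z/z)D=o(D)$ to $\dot D$. The weight has $\dot w=s\dot z(x-1)w$, which is positive only for $x>1$. There $g=-\phi_T$, so by Eqs.~(\ref{mrl}) and (\ref{decay}) the weight adds only $O(\Phi(z))$. Collecting these terms with Eqs.~(\ref{R}), (\ref{contract}) and (\ref{flux}), we have eventually, for almost every $t$,
\[
\dot D\le-\gamma'D+C[\Phi(z)+R],\qquad\dot R\le-\gamma R+C[\Phi(z)+D/z].
\]
For a large constant $C_2$, the sum $L=D+C_2R$ therefore obeys $\dot L\le-\gamma''L+C\Phi(z)$ with $\gamma''>0$. In (B) the left side is zero. In (A), Eqs.~(\ref{hazard}) and (\ref{balance}) give
\begin{equation}
\Big|\frac{d}{dt}\ln\Phi(z)\Big|=O(z^3J),
\label{slow}
\end{equation}
which tends to zero by Eq.~(\ref{apriori}). In either case $L=O(\Phi(z))$, and Eq.~(\ref{flux}) becomes
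\begin{equation}
D+n=O(\Phi(z)),\qquad J\sim\Phi(z),\qquad\av{w}{\sigma}=O(J).
\label{key}
\end{equation}
The last relation shows that all but a fraction $O(e^{-s\sqrt z})$ of $\sigma$ lies below $1+\sqrt W$. Since $H(1+)=\kappa$, Eq.~(\ref{balance}) reduces to
\begin{equation}
\varepsilon m-\dot W\sim(1-\kappa)\,\Phi(1/W).
\label{cool}
\end{equation}
In (A) this integrates to
\begin{equation}
(1-\kappa)\,t\sim\int_1^z\frac{d\zeta}{\zeta^2\Phi(\zeta)} .
\label{time}
\end{equation}
The integral lies between $1/[z^2\Phi(z-1)]$ and $1/\Phi(z)$. By Eqs.~(\ref{decay}) and (\ref{hazard}), it follows that $z=O(\ln t)$ and $\Phi(z)=t^{-1}(\ln t)^{O(1)}$. Equation (\ref{slow}) then shows that $\Phi(z)$, and likewise $z$, changes by a factor $1+o(1)$ over $[t-t^{\omega'},t]$ for any $\omega'<1$.

\medskip\noindent{\it The distribution below the cutoff.}
Let $0\le y\le1-\sqrt W$ and $\zeta=y/T$, so that eventually $1/T-\zeta\ge\sqrt z/2$. The bound $N_1(g)=O(\Phi(z))$ and Eq.~(\ref{decay}) give
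\[
\int_{(\zeta-1)_+}^{\zeta+1}|p(Tu,\infty)-\Phi(u)|\,du
\le C\Phi(1/T)e^{\beta(1-y)}\le C\Phi(\zeta)e^{-\sqrt z/(4K)} .
\]
The function $p(Tu,\infty)$ is monotone. Its value at $\zeta$ therefore lies between its averages over the two adjacent intervals of length $z^{-2}$ (for $\zeta<z^{-2}$ we use the upper bound $1$). On these intervals $\Phi$ changes by a factor $1+o(1)$, by Eq.~(\ref{hazard}) and by continuity near zero. The same is true when $y/T$ is replaced by $y/W$. Finally, $n=O(\Phi(z))=o(\Phi(\zeta))$. Hence, uniformly,
\begin{equation}
\mu(y,\infty)\sim\Phi(y/W)\qquad(0\le y\le1-\sqrt W).
\label{bulk}
\end{equation}

\medskip\noindent{\it The distribution above the cutoff.}
Let $y\ge1+\sqrt W$. In (A), suppose also that $\ln y\le t^\omega$ for a fixed $\omega<1$, and choose $\omega'\in(\omega,1)$. In Eq.~(\ref{duhamel}), the initial term and the times $u>t^{\omega'}$ contribute $O(\exp(-\gamma t^{\omega'}))$, which is negligible compared with $\Phi(z)\G(y)$. For the remaining $u$, the source $\sigma_{t-u}$ has mass $[1+o(1)]\Phi(z)$, and all but a fraction $o(1)$ of it lies below $1+\sqrt W$. In (B) the constant source has the same properties. Since $q_x$ increases with $x$, in both regimes
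\[
[1-o(1)]\,\G(y)\le\frac{\mu(y,\infty)}{\Phi(z)}\le[1+o(1)]\,\G_{1+\sqrt W}(y)+o(1)\,\G_2(y).
\]
By Eq.~(\ref{unif}), uniformly on this range,
\begin{equation}
\mu(y,\infty)\sim\Phi(1/W)\,\G(y).
\label{tail}
\end{equation}

\section{RESULTS AND DISCUSSION}

We now restore $y_c$ and collect the results. They hold for every $\lambda\in[0,1)$ and every gross-trading rule of Sec.~2.2.

First, {\it the closed society has no equilibrium other than $\delta_0$}, even among distributions of infinite mean. Indeed, Eq.~(\ref{Wzero}) forces a time-independent solution to have $W=0$, while $H(x)>0$ for $x>0$. In particular, no probability density solves the hybrid equation of Ref.~\cite{dy}. For every income rate $\varepsilon>0$, an equilibrium does exist.

Second, {\it the Gibbs-Pareto form holds both at late times in the closed society and in every equilibrium with weak income}. The fraction of people who own more than $y$ is
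\begin{equation}
\mu(y,\infty)\sim
\begin{cases}
\Phi(y/W), & 0\le y\le y_c-\sqrt{y_cW},\\[3pt]
\Phi(y_c/W)\,\G(y/y_c), & y\ge y_c+\sqrt{y_cW},
\end{cases}
\label{main}
\end{equation}
uniformly in $y$. In the closed society the second line extends to $y=y_c\exp(t^\omega)$ for any $\omega<1$, and in the open society it has no upper limit. When the poor do not save and $y/y_c\to\infty$ within this range, Eq.~(\ref{green}) gives
\begin{equation}
\mu(y,\infty)\sim\frac{1-\kappa_\alpha}{\alpha v}\;e^{-y_c/W}\Big(\frac{y_c}{y}\Big)^{\alpha}.
\label{match}
\end{equation}
Thus the Pareto amplitude is the Gibbs factor at the cutoff times a number that depends only on the gross-trading rule. Any exponent can occur. If the uniform factor of Ref.~\cite{dy} is multiplied by a constant $\xi$, the density exponent $1+\alpha$ runs from $2$ to $3$ as $\xi$ falls from $1$ to $[1+(1-\lambda_g)^2/3]^{-1/2}$. A proportional levy on gross trades therefore covers the observed range.

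Third, {\it the temperature is fixed by Eq.~(\ref{cool})}. For $\lambda=0$,
\begin{equation}
\frac{y_c}{W}=
\begin{cases}
\ln t+2\ln\ln t+\ln(1-\kappa)+o(1) & \text{(closed)},\\[3pt]
\ln[(1-\kappa)y_c/(\varepsilon m)]+o(1) & \text{(open)}.
\end{cases}
\label{temp}
\end{equation}
For $\lambda>0$, Eq.~(\ref{logstar}) gives
\[
W\asymp\frac{y_c\,(1-\lambda)^{-\log^*t}}{\ln t}
\]
in the closed society, and the same with $t$ replaced by $1/\varepsilon$ in the open one. Savings thus slow the cooling by an unbounded, but extremely slowly growing, factor.

For the original model with $\lambda=0$ we have $\alpha=1$ and $\kappa_\alpha=\kappa$. The constant $\kappa$ cancels between Eqs.~(\ref{match}) and (\ref{temp}), and we are left with
\begin{equation}
\mu_t(y,\infty)\sim\frac{y_c}{v\,t(\ln t)^2\,y},\qquad
v=\frac{(2-\lambda_g)^2\ln(2-\lambda_g)-\lambda_g^2\ln\lambda_g}{4(1-\lambda_g)}-\frac12 .
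\label{original}
\end{equation}
This is the cumulative form of the $1/y^2$ law, now with its amplitude, which does not depend on the initial distribution. The roughly constant amplitude $0.1$ reported in Ref.~\cite{dy} cannot belong to an exact equilibrium. A $1/y^2$ tail carries a steady current of wealth toward infinity, and in a closed society the poor have to supply it. An iteration that imposes the tail and stops at a finite tolerance need not detect this slow loss.

We can also say where the wealth goes when $\alpha=1$ and the conserved mean $y_{av}$ is finite. Take $y_c=1$ again. Weighting Eq.~(\ref{duhamel}) by wealth amounts to weighting the law of $A$ by $A$. Under this law, a path from $x>1$ never returns with probability $1-H(x)/x$. By Eqs.~(\ref{balance}) and (\ref{Wzero}), the wealth carried by such paths is
\[
\av{x-H}{\mu_0}+\int_0^\infty\av{x-H}{\sigma_t}\,dt=[y_{av}-W(0)]+W(0)=y_{av},
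\]
which is all of it. The logarithm of such a path is a compound Poisson process conditioned never to return. The conditioning does not affect the central limit theorem, since it is approximated by conditioning on a fixed initial stretch of time. Hence, under the weight $y\mu_t(dy)/y_{av}$, the variable $(\ln y-vt)/\sqrt{t\,\E[A(\ln A)^2]}$ tends to a standard normal. The wealth sits in a log-normal front near $y=e^{vt}$, and the Pareto tail is left in its wake. Concentration of wealth in a vanishing fraction of the population is known in other exchange models \cite{boghosian,igoshin}. Here it coexists with a thermal bulk, and we obtain its rate.

Equation (\ref{logstar}) is of separate interest, since it concerns the constant-savings model \cite{cc} with no cutoff. Reference~\cite{lall} ruled out the Gamma law through the fourth moment and gave a bound at small wealth. Finiteness of all exponential moments follows from a general theorem of Alsmeyer and Dyszewski \cite{ad}. Their result on the rate of decay, however, requires $a^q+b^q\le1$ for some $q$, which fails here when $U$ is near $1$. Equation (\ref{logstar}) supplies the rate. The tail is thinner than that of every Gamma law, but only by an iterated-logarithm factor in the exponent.

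Our treatment has some limits. It concerns the mean-field equation, and it is asymptotic in $y_c/W$, so it gives no numerical error bounds for the moderate cutoffs used in Ref.~\cite{dy}. It leaves out a shrinking window around $y_c$. We have also not shown that the equilibrium of the open society is unique or stable, although Eq.~(\ref{main}) applies to every such equilibrium.

In conclusion, two-party trading among the poor and reservoir trading among the rich do produce a Gibbs-Pareto distribution, but only in the presence of a flux across the cutoff. This flux is fed either by an external income or by the logarithmic cooling of the poor, and it fixes both the temperature of the bulk and the amplitude of the tail.

\end{document}
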